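\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cone}{C(\mathbb{S}^1_\rho)}
\newcommand{\Cr}{\mathsf{C}_\rho}
\newcommand{\nn}[1]{\|#1\|_{*}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp Strichartz estimates on flat euclidean cones]{Sharp Strichartz estimates for the Schr\"odinger equation on flat euclidean cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the best constant $\Cr$ in the Strichartz estimate $\|e^{it\Delta}f\|_{L^4}^4 \leqslant \Cr \|f\|_{L^2}^4$ on the flat cone of cross-sectional radius $\rho$. For every $\rho \leqslant \frac18$ we prove that $\Cr = \frac{1}{4\rho}$ and that the extremizers are the Gaussians centered at the cone tip. For every $\rho>0$ we show that the best constant for data of nonnegative angular momentum is $\frac14\max(1,\frac1\rho)$. This formula does not extend to general data on all cones: diffraction makes $\Cr$ exceed the planar value $\frac14$ by a fixed amount whenever $\rho \neq 1$. For the other admissible exponents we find the order of the best constant uniformly in $\rho$, and for small $\rho$ we reduce it to the radial problem in the plane.
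\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Our subject is the size of solutions to the Schr\"odinger equation
\begin{equation}
(D_t - \Delta)\,u(t,r,\theta) = 0, \qquad u(0,r,\theta) = f(r,\theta),
\end{equation}
on the cone $\cone = \R_+ \times (\R/2\pi\rho\Z)$ with metric $dr^2 + r^2 d\theta^2$. Here $\Delta \geqslant 0$ is the Friedrichs Laplacian, and $u = \U(t)f = e^{it\Delta}f$. Ford \cite{For} proved the Strichartz estimates
\begin{equation}\label{eq:Strichartz}
\|\U(t)f\|_{L^p_tL^q} \leqslant \mathsf{S}_q(\rho)\,\|f\|_{L^2}, \qquad \frac1p+\frac1q = \frac12, \quad 2<q<\infty,
\end{equation}
with an unspecified constant. We let $\mathsf{S}_q(\rho)$ denote the best one, and we write $\Cr = \mathsf{S}_4(\rho)^4$.

In the plane, Foschi \cite{Fos} and Hundertmark and Zharnitsky \cite{HunZha} showed that $\mathsf{C}_1 = \frac14$ and that the extremizers are the Gaussians. On a cone, a Gaussian may be placed at the tip or very far from it, and these two choices give
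\begin{equation}\label{eq:guess}
\Cr \geqslant \frac14\max\Big(1,\frac1\rho\Big).
\end{equation}
When $\frac1\rho$ is an integer the cone is a quotient of the plane, and equality follows from the planar theorem. We ask whether equality survives on the other cones, where the tip diffracts.

We first treat \emph{one-sided} data, meaning those whose Fourier series in $\theta$ has no negative frequencies. For these the answer is affirmative on every cone: the estimate
\begin{equation}\label{eq:intro one-sided}
\|\U(t)f\|_{L^4}^4 \leqslant \frac14\max\Big(1,\frac1\rho\Big)\|f\|_{L^2}^4 \qquad (\rho>0,\ f \text{ one-sided})
\end{equation}
holds and is sharp (Theorem \ref{thm:one-sided}). A quantitative form of the argument removes the restriction on the data when the cone angle is at most $45^\circ$. This gives our main result, Theorem \ref{thm:main}:
\begin{equation}\label{eq:intro main}
\|\U(t)f\|_{L^4}^4 \leqslant \frac{1}{4\rho}\,\|f\|_{L^2}^4 \qquad \Big(0<\rho\leqslant\frac18,\ f \in L^2\Big),
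\end{equation}
with equality exactly for $f = c\,e^{-zr^2}$, $\Re z>0$. On every cone, $\mathsf{S}_4(\rho)$ is less than $1.31$ times the lower bound given by \eqref{eq:guess}. For general exponents we show that $\mathsf{S}_q(\rho)$ is comparable to $\max(1,\rho^{-1/p})$, and that for small $\rho$ it equals $\rho^{-1/p}$ times the best constant for radial data in the plane (Theorem \ref{thm:other}).

Some restriction on $\rho$ or on the data is necessary. In Theorem \ref{thm:gap} we find an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:intro gap}
\Cr \geqslant \frac{1+c_0}{4} \qquad \text{for all } \rho\neq1.
\end{equation}
Thus \eqref{eq:guess} is strict for every $\rho>1$, and also for $\rho$ slightly less than $1$. The plane has the smallest constant among all flat cones, and $\Cr$ is discontinuous there. We do not determine $\Cr$ when $\rho>\frac18$ and $\frac1\rho$ is not an integer, and we do not claim that the threshold $\frac18$ is optimal.

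Since \cite{For}, the estimates \eqref{eq:Strichartz} have been given a simpler proof by Zhang \cite{Zha}, applied to polygonal domains \cite{BFHM}, \cite{BMW}, and extended to general metric cones by Zhang and Zheng \cite{ZhaZhe}. The underlying dispersive estimate has been studied in higher dimensions by Jia and Zhang \cite{JiaZha} and Taira \cite{Tai}. These works do not address best constants, and we know of no earlier determination of $\Cr$ for a diffracting cone.

In euclidean space, the use of identities for $\|u^2\|_{L^2}$ goes back to \cite{OzaTsu}, \cite{Fos} and \cite{HunZha}, and orthogonal polynomials were applied to the problem by Gon\c{c}alves \cite{Gon}. For mixed norms, Gaussians are not always extremal even there \cite{GNO}. Our proof of \eqref{eq:intro one-sided} rests on an inequality for Jacobi polynomials. In degree zero and for $\rho>1$, it is the case of equal variables of Lyons' neo-classical inequality \cite{Lyo}, with the sharp constant found by Hara and Hino \cite{HarHin}. The contour argument we use extends theirs to all degrees.

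Section \ref{sect:propagator} fixes notation and tracks the dependence of the dispersive estimate on $\rho$. Section \ref{sect:bilinear} expresses the $L^4$ norm of a one-sided solution through certain weights. We represent these weights by integrals in Section \ref{sect:integral} and estimate their sums in Section \ref{sect:sums}. The sharp estimates are proved in Section \ref{sect:sharp}, and \eqref{eq:intro gap} in Section \ref{sect:gap}.

\section{The Schr\"odinger propagator on flat cones}\label{sect:propagator}

Throughout, $\kappa = \frac1\rho$. By separation of variables (see \cite{For}), a solution has the form
\begin{equation}\label{eq:modes}
u = \sum_{j\in\Z}u_j(t,r)\,e^{ij\kappa\theta}, \qquad u_j(t,r) = \int_0^\infty e^{it\lambda^2}J_{|j|\kappa}(\lambda r)\,g_j(\lambda)\,\lambda\,d\lambda,
\end{equation}
where $g_j$ is the Hankel transform of the $j$th Fourier coefficient $f_j$ of $f$. The masses $M_j = 2\pi\rho\int_0^\infty|g_j|^2\lambda\,d\lambda$ sum to $\|f\|_{L^2}^2$, and $f$ is one-sided when $M_j=0$ for all $j<0$.

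The radial part $u_0$ is also a radial solution in the plane, and passing from the plane to the cone multiplies integrals of radial functions by $\rho$. The planar theorem \cite{Fos}, \cite{HunZha} therefore gives
\begin{equation}\label{eq:radial}
4\rho\,\|u_0\|_{L^4}^4 \leqslant M_0^2, \quad\text{with equality if and only if } f_0 = c\,e^{-zr^2},\ \Re z>0.
\end{equation}

For exponents other than $q=4$ we need a uniform version of \eqref{eq:Strichartz}.

\begin{proposition}\label{prop:uniform}
We have $\mathsf{S}_q(\rho) \leqslant C_q\max(1,\kappa)^{1/p}$, with $C_q$ independent of $\rho$.
\end{proposition}

\begin{proof}
For $t>0$ the kernel of $\U(t)$ has modulus $\kappa|S|/4\pi t$, where
\[
S = \sum_{j\in\Z} i^{|j|\kappa}J_{|j|\kappa}(x)\,e^{ij\kappa\eta}, \qquad x = \frac{r_1r_2}{2t}, \quad \eta = \theta_1-\theta_2;
\]
see \cite{For}. Inserting Schl\"afli's integral for $I_\nu(ix) = i^\nu J_\nu(x)$ \cite[\S6.22]{Wat} and summing, as in \cite{Zha}, gives for almost every $\eta$
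\[
\kappa S = \sum_{|\eta+2\pi\rho k|<\pi}e^{ix\cos(\eta+2\pi\rho k)} - \frac{\kappa}{2\pi}\sum_\pm\int_0^\infty\frac{e^{-ix\cosh s}\sin\kappa(\pi\pm\eta)}{\cosh\kappa s-\cos\kappa(\pi\pm\eta)}\,ds.
\]
The first sum has at most $\kappa+1$ terms. Since $\int_0^\infty|\sin\phi|(\cosh s-\cos\phi)^{-1}ds\leqslant\pi$, we obtain $|\kappa S|\leqslant\kappa+2$.

With respect to the measure $\max(1,\kappa)\,r\,dr\,d\theta$, the kernel is thus bounded by $3/4\pi|t|$. The theorem of Keel and Tao \cite{KeeTao} gives \eqref{eq:Strichartz} for this measure, with a constant depending only on $q$. Returning to $r\,dr\,d\theta$ produces the stated factor.
\end{proof}

\section{A bilinear identity for one-sided solutions}\label{sect:bilinear}

For $a,b\geqslant0$ and $n=0,1,2,\dots$, let
\[
\Phi_n^{a,b}(\psi) = \left(\frac{n!\,\Gamma(n+a+b+1)}{\Gamma(n+a+1)\,\Gamma(n+b+1)}\right)^{\frac12}\cos^a\psi\,\sin^b\psi\;P_n^{(b,a)}(\cos2\psi),
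\]
where $P_n^{(b,a)}$ is the Jacobi polynomial, normalized as in \cite{Sze}. With $\nu_n = a+b+2n+1$, the functions $\nu_n^{1/2}\Phi_n^{a,b}$ form an orthonormal basis of $L^2((0,\frac\pi2),\sin2\psi\,d\psi)$. Bateman's expansion \cite[\S11.6]{Wat} reads
\begin{equation}\label{eq:Bateman}
\frac z2\,J_a(z\cos\psi\cos\psi')\,J_b(z\sin\psi\sin\psi') = \sum_{n=0}^\infty(-1)^n\nu_nJ_{\nu_n}(z)\,\Phi_n^{a,b}(\psi)\,\Phi_n^{a,b}(\psi').
\end{equation}
The orders $\nu_n$ differ by even integers, so that \cite[\S13.41]{Wat}
\begin{equation}\label{eq:orth}
\int_0^\infty J_{\nu_n}(z)\,J_{\nu_{n'}}(z)\,\frac{dz}{z} = \frac{\delta_{nn'}}{2\nu_n}.
\end{equation}

Let $f$ be one-sided and fix $m\geqslant0$. The $m$th angular mode of $u^2$ is
\[
(u^2)_m = e^{im\kappa\theta}\sum_{j=0}^mu_ju_{m-j}.
\]
Its $j$th term involves the orders $a_j = j\kappa$ and $b_j = (m-j)\kappa$. One-sidedness is useful because $a_j+b_j$, and hence $\nu_n$, does not depend on $j$. Set
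\[
c_{j,n}(R) = \pi\rho\,(2\nu_n)^{\frac12}\int_0^{\frac\pi2}g_j(R\cos\psi)\,g_{m-j}(R\sin\psi)\,\Phi_n^{a_j,b_j}(\psi)\sin2\psi\,d\psi.
\]
Taking norms in $L^2(R^3dR)$, Parseval's identity gives
\begin{equation}\label{eq:Parseval}
\sum_n\|c_{j,n}\|^2 = M_jM_{m-j}.
\end{equation}

\begin{proposition}\label{prop:bilinear}
Let $e_n = \sum_{j=0}^m\Phi_n^{a_j,b_j}(\frac\pi4)\,c_{j,n}$. Then
\[
4\rho\,\|(u^2)_m\|^2_{L^2(\R\times\cone)} = \sum_{n=0}^\infty\|e_n\|^2.
\]
\end{proposition}

\begin{proof}
The numbers $\Phi_n^{a,b}(\frac\pi4)$ are bounded in $n$, by Darboux's formula \cite[Theorem 8.21.8]{Sze}. Together with \eqref{eq:Strichartz}, this shows that both sides are continuous in $g_0,\dots,g_m$. We may therefore take these functions in $\mathcal{C}^\infty_c(\R_+)$.

Multiply the integrals \eqref{eq:modes} and use polar coordinates $(R,\psi)$ in the two spectral variables. By \eqref{eq:Bateman} with $\psi' = \frac\pi4$ and $z = \sqrt2Rr$,
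\begin{gather*}
\sum_{j=0}^mu_ju_{m-j} = \int_0^\infty e^{itR^2}Z(R,r)\,R^3\,dR,\\
Z(R,r) = \frac{1}{\sqrt2\,\pi\rho z}\sum_n(-1)^n\nu_n^{\frac12}J_{\nu_n}(z)\,e_n(R).
\end{gather*}
By Plancherel's theorem, the squared $L^2_t$ norm of the first line is $\pi\int|Z|^2R^5\,dR$. By \eqref{eq:orth},
\[
\int_0^\infty|Z|^2\,r\,dr = \frac{1}{8\pi^2\rho^2R^2}\sum_n|e_n(R)|^2.
\]
Integration in $\theta$ contributes the remaining factor $2\pi\rho$.
\end{proof}

We are led to the weights
\begin{equation}\label{eq:beta}
\beta_n(a,b) = \Phi_n^{a,b}\Big(\frac\pi4\Big)^2 = \frac{n!\,\Gamma(n+a+b+1)\,P_n^{(b,a)}(0)^2}{2^{a+b}\,\Gamma(n+a+1)\,\Gamma(n+b+1)}
\end{equation}
and their sums
\[
\Lambda_{m,n}(w) = \sum_{j=0}^mw_j\,\beta_n\big(j\kappa,(m-j)\kappa\big), \qquad 0\leqslant w_j\leqslant1.
\]
We write $\Lambda_{m,n}$ when every $w_j$ equals $1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
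4\rho\,\|(u^2)_m\|_{L^2}^2 \leqslant \sum_{n=0}^\infty\Lambda_{m,n}(w)\sum_{j=0}^m\frac{\|c_{j,n}\|^2}{w_j}.
\end{equation}
The value $w_j=0$ is allowed if $M_jM_{m-j}=0$, and that term is then omitted.

\section{An integral representation for the weights}\label{sect:integral}

Fix $\alpha>0$ and $n$, and put $l = n+\frac\alpha2$. Formula \eqref{eq:beta} defines
\[
\beta(\mu) = \beta_n\Big(\frac\alpha2+\mu,\frac\alpha2-\mu\Big)
\]
for all real $\mu$, and it shows that $\beta(\mu)\geqslant0$ for $|\mu|\leqslant l$. Let
\[
D(\phi) = \cos^\alpha\!\Big(\frac\phi2\Big)P_n^{(0,\alpha)}(\cos\phi) \quad\text{for } |\phi|\leqslant\pi,
\]
and let $D=0$ elsewhere. This function is continuous and even, and $D(0)=1$.

\begin{lemma}\label{lem:Fourier}
We have
\[
\beta(\mu) = \frac1{2\pi}\int_{-\pi}^\pi D(\phi)\,e^{-i\mu\phi}\,d\phi \qquad\text{and}\qquad \int_0^\pi D(\phi)^2\tan\frac\phi2\,d\phi = \frac1\alpha.
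\]
\end{lemma}

\begin{proof}
Write $a = \frac\alpha2+\mu$ and $b = \frac\alpha2-\mu$. The function $D$ is a linear combination of $\cos^{\alpha+2k}(\frac\phi2)$, $0\leqslant k\leqslant n$, whose coefficients are polynomials in $\alpha$. By Cauchy's beta integral,
\[
\frac1{2\pi}\int_{-\pi}^\pi\cos^{\alpha+2k}\!\Big(\frac\phi2\Big)e^{-i\mu\phi}\,d\phi = \frac{2^{-\alpha-2k}\,\Gamma(\alpha+2k+1)}{\Gamma(a+k+1)\,\Gamma(b+k+1)}.
\]
Both sides of the first identity thus become polynomials in $(a,b)$ after multiplication by $2^\alpha\Gamma(n+a+1)\Gamma(n+b+1)/\Gamma(\alpha+1)$. It suffices to treat nonnegative integers $a$ and $b$.

For these we use the representation of $SU(2)$ of spin $l$, with generators $L_x,L_y,L_z$ and Wigner functions $d^l_{\mu\mu'}$. The expression of these functions by Jacobi polynomials \cite[Chapter III]{Vil} says that
\[
D(\phi) = d^l_{\alpha/2,\alpha/2}(\phi) \qquad\text{and}\qquad \beta(\mu) = \big|d^l_{\alpha/2,\mu}(\tfrac\pi2)\big|^2.
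\]
In other words, $D(\phi) = \langle e^{i\phi L_y}v,v\rangle$ for a unit vector $v$ with $L_zv = \frac\alpha2v$, and $\beta(\mu)$ is the squared length of the component of $v$ in the eigenspace $L_y=\mu$. The eigenvalues of $L_y$ differ by integers, so the integral selects exactly this component.

For the second identity, integrate
\[
(D^2)' = -\alpha\tan\frac\phi2\,D^2+\cos^{2\alpha}\!\Big(\frac\phi2\Big)\frac{d}{d\phi}\Big[P_n^{(0,\alpha)}(\cos\phi)^2\Big]
\]
over $(0,\pi)$. The left side gives $-1$. The last term gives $0$, because $P_n^{(0,\alpha)}$ is orthogonal to its derivative for the weight $(1+x)^\alpha$.
\end{proof}

The function $\beta$ changes sign outside $[-l,l]$. We control it there as follows.

\begin{lemma}\label{lem:tail}
Define a positive measure on $\R_+$ by
\[
d\omega(\tau) = \frac1\pi\,e^{-l\tau}y(\tau)\,d\tau, \qquad y(\tau) = \sinh^\alpha\!\Big(\frac\tau2\Big)P_n^{(\alpha,0)}(\cosh\tau).
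\]
Then
\begin{equation}\label{eq:tail}
\beta(l+\sigma) = \sin\pi\sigma\int_0^\infty e^{-\sigma\tau}\,d\omega(\tau)\quad(\sigma>0), \qquad \int_0^\infty\frac{d\omega(\tau)}{\sinh\tau}\leqslant\frac1{\pi\alpha}.
\end{equation}
Moreover, $\beta(\mu) = \mathrm{O}(|\mu|^{-1-\alpha})$ as $|\mu|\to\infty$, and the positive part of $\beta$ satisfies
\begin{equation}\label{eq:positive part}
\int_\R\beta_+(\mu)\,d\mu\leqslant1+\frac2{\pi^2\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The function $D$ continues holomorphically to the strip $|\Re\phi|<\pi$, where it is $\mathrm{O}(e^{l|\operatorname{Im}\phi|})$. Its boundary values are $D(\pm\pi-i\tau) = e^{\pm i\pi l}y(\tau)$ for $\tau>0$. When $\mu>l$ we may move the contour in Lemma \ref{lem:Fourier} onto these two rays, which gives the first formula in \eqref{eq:tail}. The decay of $\beta$ follows from it, since $\beta$ is even and $y(\tau) = \mathrm{O}(\tau^\alpha)$ near $0$.

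Now put $s = \frac12(1-e^{-\tau})\in(0,\frac12)$, so that $d\tau/\sinh\tau = ds/s(1-s)$. By the explicit sum for Jacobi polynomials \cite[(4.3.2)]{Sze}, $e^{-l\tau}y(\tau) = Y(s)$, where
\[
Y(s) = \sum_{k=0}^n\binom{n+\alpha}{n-k}\binom nk s^{\alpha+2k}(1-s)^{2n-2k}.
\]
The same sum gives $Y(1-s) = e^{-l\tau}\tilde y(\tau)$ with $\tilde y = \cosh^\alpha(\frac\tau2)P_n^{(0,\alpha)}(\cosh\tau)$.

We claim that $y\leqslant\tilde y$. Jacobi's differential equation takes the forms
\begin{align*}
\frac{(y'\sinh\tau)'}{\sinh\tau} &= \Big(l(l+1)+\frac{\alpha^2}{4\sinh^2(\tau/2)}\Big)y,\\
\frac{(\tilde y'\sinh\tau)'}{\sinh\tau} &= \Big(l(l+1)-\frac{\alpha^2}{4\cosh^2(\tau/2)}\Big)\tilde y.
\end{align*}
Hence $(y'\tilde y-y\tilde y')\sinh\tau$ is increasing. It vanishes at $0$, so $y/\tilde y$ is increasing. The two Jacobi polynomials have the same leading coefficient, so $y/\tilde y\to1$ at infinity. This proves the claim.

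It follows that
\begin{align*}
\pi\int_0^\infty\frac{d\omega}{\sinh\tau} &= \int_0^{\frac12}Y(s)\Big(\frac1s+\frac1{1-s}\Big)ds \leqslant \int_0^1Y(s)\,\frac{ds}s\\
&= \binom{\alpha+2n}{n}^{-1}\sum_{k=0}^n\frac1{\alpha+2k}\binom{\alpha+2k}k\binom{2n-2k}{n-k} = \frac1\alpha.
\end{align*}
Here we integrated term by term and used the Hagen--Rothe identity \cite[(5.62)]{GKP}.

Finally, $\int\beta = D(0) = 1$, while
\[
\int_0^\infty(\sin\pi\sigma)_-\,e^{-\sigma\tau}\,d\sigma = \frac{\pi}{(\pi^2+\tau^2)(e^\tau-1)}\leqslant\frac1{\pi\sinh\tau}.
\]
Thus $\int\beta_-\leqslant2/\pi^2\alpha$, which is \eqref{eq:positive part}.
\end{proof}

\section{Estimates for sums of the weights}\label{sect:sums}

In this section $m\geqslant1$ and $\alpha = m\kappa$. The points $\mu_j = j\kappa-\frac\alpha2$, $j\in\Z$, form a progression symmetric about $0$, and $\Lambda_{m,n}(w) = \sum_{j=0}^mw_j\beta(\mu_j)$.

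\subsection{Cones of arbitrary radius}

\begin{proposition}\label{prop:all}
For all $m\geqslant1$ and $n\geqslant0$, we have $\Lambda_{m,n}\leqslant\max(1,\rho)$. The inequality is strict if $\rho\neq1$.
\end{proposition}

\begin{proof}
Suppose first that $\kappa\leqslant2$. Then $D(2\pi k/\kappa) = 0$ for integers $k\neq0$, and Poisson summation gives $\sum_{j\in\Z}\beta(\mu_j) = \frac1\kappa$. Since $\beta\geqslant0$ on $[-l,l]$,
\begin{equation}\label{eq:Poisson}
\Lambda_{m,n}\leqslant\sum_{|\mu_j|\leqslant l}\beta(\mu_j) = \frac1\kappa-2\sum_{\mu_j>l}\beta(\mu_j) = \frac1\kappa-2\int_0^\infty\Theta\,d\omega.
\end{equation}
To describe $\Theta$, let $l+\delta$ be the first $\mu_j$ beyond $l$, so that $0<\delta\leqslant\kappa$, and put $x = e^{-\tau}$. By \eqref{eq:tail},
\[
\Theta = \sum_{k=0}^\infty x^{\delta+k\kappa}\sin\pi(\delta+k\kappa) = \frac{x^\delta\sin\pi\delta+x^{\delta+\kappa}\sin\pi(\kappa-\delta)}{1-2x^\kappa\cos\pi\kappa+x^{2\kappa}}.
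\]

If $\kappa\leqslant1$, then $\Theta\geqslant0$, with strict inequality when $\kappa<1$. This settles the case $\rho\geqslant1$.

If $\kappa = 1+\varepsilon$ with $0<\varepsilon\leqslant\frac12$, the denominator is at least $1$. The first term of the numerator is negative only when $1<\delta\leqslant1+\varepsilon$, and the second only when $\delta<\varepsilon$. In all cases
\[
-\Theta\leqslant x\sin\pi\varepsilon\leqslant\frac{\sin\pi\varepsilon}{2\sinh\tau}.
\]
Since $\alpha\geqslant\kappa$, \eqref{eq:tail} gives $\Lambda_{m,n}\leqslant\kappa^{-1}(1+\pi^{-1}\sin\pi\varepsilon)<1$.

If $\frac32\leqslant\kappa\leqslant2$, we use the series for $\Theta$, whose terms with $\delta+k\kappa\leqslant1$ are nonnegative. As $1-x^\kappa\geqslant\frac\kappa2(1-x^2)$,
\[
-\Theta\leqslant\frac x{1-x^\kappa}\leqslant\frac1{\kappa\sinh\tau}.
\]
Therefore $\Lambda_{m,n}\leqslant\frac1\kappa+\frac2{\pi\kappa^2}\leqslant\frac23+\frac8{9\pi}<1$.

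Lastly, replacing $(\kappa,m)$ by $(\frac\kappa2,2m)$ only adds nonnegative terms to $\Lambda_{m,n}$. Repeating this step reduces any $\kappa>2$ to the range $1<\kappa\leqslant2$.
\end{proof}

\subsection{Cones of small radius}

For large $\kappa$ the sums are much smaller than $1$, uniformly in $m$ and $n$.

\begin{proposition}\label{prop:small}
Let $\kappa\geqslant3$, $m\geqslant1$, $n\geqslant0$, and $0\leqslant w_j\leqslant1$. Then
\[
\Lambda_{m,n}(w)\leqslant\frac1\kappa+\frac2{\pi^2\kappa^2}+\frac1\pi\bigg(\frac{2\ell(\kappa)}{\kappa}\cdot\frac1m\sum_{j=0}^mw_j^2\bigg)^{\frac12}, \qquad \ell(\kappa) = 1-\log\sin\frac{3\pi}{2\kappa}.
\]
\end{proposition}

\begin{proof}
Put $h = 2\pi/\kappa$, $\chi(\phi) = (1-|\phi|/h)_+$, and $E(\phi) = \sum_{j=0}^mw_je^{-i\mu_j\phi}$. By Lemma \ref{lem:Fourier},
\begin{equation}\label{eq:split}
\Lambda_{m,n}(w) = \frac1{2\pi}\int DE\chi\,d\phi+\frac1{2\pi}\int DE\,(1-\chi)\,d\phi.
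\end{equation}

We have $\chi(\phi) = \int k(\mu)e^{-i\mu\phi}d\mu$ for a Fej\'er kernel $k\geqslant0$, and $\sum_{j\in\Z}k(\mu-\mu_j) = \frac1\kappa$ by Poisson summation. In view of \eqref{eq:positive part}, the first term of \eqref{eq:split} is
\[
\int\beta(\mu)\sum_{j=0}^mw_j\,k(\mu-\mu_j)\,d\mu\leqslant\frac1\kappa\int\beta_+\,d\mu\leqslant\frac1\kappa+\frac2{\pi^2\kappa^2}.
\]

Let $V(\phi) = \cot\frac\phi2$ on $(0,\pi]$ and $V=0$ on $[\pi,\infty)$. This function is convex. Set $G = (1-\chi)^2V$. Since $|E|$ is even, the Cauchy--Schwarz inequality and Lemma \ref{lem:Fourier} bound the second term of \eqref{eq:split} by
\begin{equation}\label{eq:remainder}
\frac1\pi\Big(\frac1\alpha\int_0^\infty|E|^2\,G\,d\phi\Big)^{\frac12}.
\end{equation}
The function $|E|^2$ is also $h$-periodic, so the integral equals $\int_0^h|E|^2H\,d\phi$, where
\[
H(\phi) = \frac12\sum_{i=0}^\infty\big[G(ih+\phi)+G(ih+h-\phi)\big].
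\]

On $[0,h]$ we have $G(\phi)\leqslant2\phi/h^2$, so the term $i=0$ contributes at most $1/h$. By convexity, each other term contributes at most $\frac12[V(ih)+V(ih+h)]$. Using convexity again, together with $V(h)\leqslant 2/h$,
\[
H\leqslant\frac1h+\frac{V(h)}2+\sum_{i\geqslant2}V(ih)\leqslant\frac2h+\frac1h\int_{3h/2}^\pi\cot\frac\phi2\,d\phi = \frac{2\ell(\kappa)}h.
\]
As $\int_0^h|E|^2 = h\sum w_j^2$ and $\alpha = m\kappa$, substitution in \eqref{eq:remainder} completes the proof.
\end{proof}

The quotient $\ell(\kappa)/\kappa$ is decreasing, because $\kappa\ell'(\kappa)\leqslant1\leqslant\ell(\kappa)$. Since $\ell(8)<1.588$, we obtain
\begin{equation}\label{eq:numerical}
\Lambda_{m,n}(w)\leqslant0.129+0.201\Big(\frac1m\sum_{j=0}^mw_j^2\Big)^{\frac12} \qquad\text{for }\kappa\geqslant8.
\end{equation}

\section{Sharp Strichartz estimates}\label{sect:sharp}

\subsection{One-sided data}

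\begin{theorem}\label{thm:one-sided}
For every $\rho>0$ and every one-sided $f\in L^2(\cone)$,
\[
\|\U(t)f\|_{L^4}^4\leqslant\frac14\max\Big(1,\frac1\rho\Big)\|f\|_{L^2}^4,
\]
and the constant is the best possible in this class. If $\rho<1$, equality holds exactly for $f = c\,e^{-zr^2}$ with $\Re z>0$. If $\rho>1$, it holds only for $f=0$.
\end{theorem}

\begin{proof}
We have $\Lambda_{0,n} = P_n^{(0,0)}(0)^2\leqslant1$, and Proposition \ref{prop:all} covers $m\geqslant1$. Thus \eqref{eq:CS} and \eqref{eq:Parseval} give
\[
4\rho\,\|u\|_{L^4}^4 = 4\rho\sum_m\|(u^2)_m\|_{L^2}^2\leqslant\max(1,\rho)\sum_m\sum_{j=0}^mM_jM_{m-j} = \max(1,\rho)\,\|f\|_{L^2}^4.
\]
If $\rho>1$, every $\Lambda_{m,n}$ is less than $\rho$, so equality forces $f=0$. If $\rho<1$, equality forces $M_jM_{m-j}=0$ whenever $m\geqslant1$. Then $f$ is radial, and \eqref{eq:radial} identifies it. Radial Gaussians show that the constant is sharp for $\rho\leqslant1$.

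To prove sharpness for $\rho>1$, let $N>0$ and take
\[
g_j(\lambda) = \frac{(N\lambda)^{j\kappa}\,e^{-\lambda^2/2}}{\Gamma(j\kappa+1)}, \qquad\text{so that}\quad M_j = \frac{\pi\rho\,N^{2j\kappa}}{\Gamma(j\kappa+1)} \qquad (j\geqslant0).
\]
Then $g_j(R\cos\psi)\,g_{m-j}(R\sin\psi)$ equals $\Phi_0^{a_j,b_j}(\frac\pi4)\,\Phi_0^{a_j,b_j}(\psi)$ times a factor independent of $j$ and $\psi$. Only $n=0$ contributes to \eqref{eq:CS}, and equality holds there with all $w_j=1$. Hence
\[
4\rho\,\|u\|_{L^4}^4 = \sum_m\Lambda_{m,0}\sum_{j=0}^mM_jM_{m-j}.
\]

For $n=0$, equality also holds in \eqref{eq:Poisson}. In that case $d\omega\leqslant2^{-\alpha}d\tau$ and $|\Theta|\leqslant C_\kappa e^{-\kappa\tau}$, so $\Lambda_{m,0}\to\rho$ as $m\to\infty$. For each fixed $j$, $M_j/\|f\|_{L^2}^2\to0$ as $N\to\infty$. It follows that $\|u\|_{L^4}^4/\|f\|_{L^2}^4\to\frac14$.
\end{proof}

\subsection{General data}

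\begin{theorem}\label{thm:main}
Let $0<\rho\leqslant\frac18$. For every $f\in L^2(\cone)$, with radial part $f_0$,
\begin{equation}\label{eq:main}
\|\U(t)f\|_{L^4}^2\leqslant\frac1{2\sqrt\rho}\Big(\|f\|_{L^2}^2-\frac1{250}\|f-f_0\|_{L^2}^2\Big).
\end{equation}
In particular $\Cr = \frac1{4\rho}$, and the extremizers are exactly the functions $c\,e^{-zr^2}$ with $c\neq0$ and $\Re z>0$. For arbitrary $\rho>0$,
\begin{equation}\label{eq:all rho}
\Cr\leqslant\Big(1+\frac1{\sqrt2}\Big)^2\cdot\frac14\max\Big(1,\frac1\rho\Big).
\end{equation}
\end{theorem}

\begin{proof}
Write $u = u_0+u_++u_-$, where $u_\pm$ consists of the modes with $\pm j>0$. Let $A$, $B_+$, $B_-$ be the three masses, and let $B = B_++B_-$. We use the norm $\nn{\cdot} = 2\sqrt\rho\,\|\cdot\|_{L^2(\R\times\cone)}$.

Put $X = u^2-2u_+u_-$. The radial part of $X$ is $u_0^2$, and $\nn{u_0^2}\leqslant A$. The positive modes of $X$ are those of $(u_0+u_+)^2$, and its negative modes are those of $(u_0+u_-)^2$. So \eqref{eq:CS} applies to all of them, after the reflection $\theta\mapsto-\theta$ in the second case. By H\"older's inequality,
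\begin{equation}\label{eq:triangle}
\nn{u^2}\leqslant\nn X+2\,\nn{u_+^2}^{1/2}\,\nn{u_-^2}^{1/2}.
\end{equation}

For \eqref{eq:all rho}, normalize $A+B=1$, and let $K = \max(1,\rho)$ and $s = 2\sqrt{B_+B_-}\leqslant1$. Proposition \ref{prop:all} gives $\nn X^2\leqslant K(1-2B_+B_-)$ and $\nn{u_\pm^2}^2\leqslant KB_\pm^2$. Therefore
\[
\nn{u^2}\leqslant\sqrt K\,\Big(\sqrt{1-s^2/2}+s\Big)\leqslant\sqrt K\,\Big(1+\frac1{\sqrt2}\Big).
\]

Now let $\kappa\geqslant8$. We may assume $B>0$. We apply \eqref{eq:CS} and \eqref{eq:numerical} with three choices of weights.
\begin{enumerate}
\item For $u_\pm^2$, take $w_0=w_m=0$ and all other $w_j=1$. Then $\Lambda_{m,n}(w)\leqslant0.33$, and so $\nn{u_\pm^2}^2\leqslant0.33\,B_\pm^2$.
\item For the modes $\pm1$ of $X$, take $w_0=w_1=1$. Then $\Lambda_{1,n}(w)\leqslant0.414$.
\item For the modes $\pm m$ of $X$ with $m\geqslant2$, take $w_0=w_m=\sqrt3/2$ and all other $w_j=1$. Then $\sum w_j^2 = m+\frac12\leqslant\frac54m$, so $\Lambda_{m,n}(w)\leqslant0.354$. Note that $0.354/w_0<0.414$.
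\end{enumerate}

Put $s = 2\sqrt{B_+B_-}/B\in[0,1]$, so that $B_+^2+B_-^2 = (1-\frac{s^2}2)B^2$. Summing over the modes of $X$, we find
\[
\nn X^2\leqslant A^2+2(0.414)AB+0.354\,(B_+^2+B_-^2)\leqslant\big(A+\gamma(s)B\big)^2,
\]
where $\gamma(s) = \max\big(0.414,\sqrt{0.354\,(1-s^2/2)}\,\big)$. By \eqref{eq:triangle},
\[
\nn{u^2}\leqslant A+\big(\gamma(s)+\sqrt{0.33}\,s\big)B.
\]
The slope of $\gamma$ on $[0,1]$ is at least $-\sqrt{0.177}$, so the coefficient of $B$ is increasing in $s$. At $s=1$ it equals $\sqrt{0.177}+\sqrt{0.33}<0.996$. This proves \eqref{eq:main}. An extremizer must then be radial, and \eqref{eq:radial} finishes the proof.
\end{proof}

\begin{remark}
Even reflection identifies Neumann solutions in a planar wedge of opening $\vartheta$ with even solutions on the cone of radius $\rho = \vartheta/\pi$. For $\vartheta\leqslant\frac\pi8$ the sharp estimate in the wedge is therefore $\|u\|_{L^4}^4\leqslant\frac\pi{2\vartheta}\|f\|_{L^2}^4$, with the same extremizers. $\diamond$
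\end{remark}

\subsection{Other admissible exponents}

Let $\mathsf{R}_q$ be the best constant in \eqref{eq:Strichartz} for radial data in the plane.

\begin{theorem}\label{thm:other}
Let $2<q<\infty$ and $\frac1p+\frac1q = \frac12$. For all $\rho>0$,
\[
\mathsf{R}_q\max(1,\rho^{-1/p})\leqslant\mathsf{S}_q(\rho)\leqslant C_q\max(1,\rho^{-1/p}).
\]
There is $\rho_q>0$ such that, for $\rho\leqslant\rho_q$, we have $\mathsf{S}_q(\rho) = \rho^{-1/p}\,\mathsf{R}_q$ and every extremizer is radial.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:uniform}. Radial data give $\mathsf{S}_q(\rho)\geqslant\rho^{-1/p}\mathsf{R}_q$. For $\rho>1$, data which avoid the tip give $\mathsf{S}_q(\rho)\geqslant\mathsf{S}_q(1)\geqslant\mathsf{R}_q$; see Remark \ref{rmk:far}.

For the second statement let $\kappa\geqslant3$. Take all norms with respect to $\kappa\,r\,dr\,d\theta$, so that the radial constant is $\mathsf{R}_q$. Let $N_q$ be the norm of the map $f\mapsto u-u_0$ from $L^2$ to $L^p_tL^q$. Then $N_2\leqslant1$, and $N_{2q}$ is bounded uniformly in $\kappa$ by Proposition \ref{prop:uniform}. Applying \eqref{eq:CS} and Proposition \ref{prop:small} to $u_+$ and $u_-$ shows that $N_4\to0$ as $\kappa\to\infty$. By interpolation, $N_q\to0$.

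We next use the two-point smoothness inequality in $L^q$ (compare \cite{RicXu}), whose proof is short in this setting. Fix $t$, put $v = u-u_0$, and let $\Psi(s) = \|u_0+sv\|_{L^q}^2$. Suppose $u_0\neq0$. Then $\Psi'(0)=0$, since $v$ has mean zero on circles. Differentiation and H\"older's inequality give $\Psi''\leqslant2(q-1)\|v\|_{L^q}^2$. Hence
\[
\|u\|_{L^q}^2\leqslant\|u_0\|_{L^q}^2+(q-1)\|v\|_{L^q}^2,
\]
which is also true when $u_0=0$. Taking norms in $L^{p/2}_t$ yields
\[
\|u\|_{L^p_tL^q}^2\leqslant\mathsf{R}_q^2\,\|f_0\|_{L^2}^2+(q-1)N_q^2\,\|f-f_0\|_{L^2}^2.
\]
Both assertions follow once $(q-1)N_q^2<\mathsf{R}_q^2$.
\end{proof}

\section{The effect of diffraction}\label{sect:gap}

We now disprove equality in \eqref{eq:guess} for wide cones. The mechanism is classical edge diffraction. The tip cuts a fast, narrow beam into two halves, which leave in different directions. One of them can then be joined by half of a second beam. This allows us to modify a planar solution at time $0$ in a half-plane.

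Let $\rho>\frac12$ and $\rho\neq1$. Fix $\varepsilon\in(0,\frac\pi4)$ such that
\[
\pi+2\varepsilon<2\pi\rho \qquad\text{and}\qquad 2\varepsilon<\operatorname{dist}(2\pi,2\pi\rho\Z).
\]
The space $\R_+\times\R$ covers both the punctured plane and the cone. Both projections are injective on each of the sectors
\[
\Omega_k = \{k\pi-\varepsilon<\theta<(k+1)\pi+\varepsilon\}, \qquad k=-1,0,1.
\]
Given a function $h$ on the plane, lift it to $\Omega_k$, project it to the cone, and extend it by zero. We call the result $T_kh$. We use coordinates $(x,y)$ in the plane and write $\U_1(t)$ for the planar propagator.

\begin{lemma}\label{lem:transplant}
Let $h_0\in\mathcal{C}_c^\infty(\{y>0\})$ and $h_{\pm1}\in\mathcal{C}_c^\infty(\{y<0\})$, and set
\[
\zeta_k(t) = \U_1(t)\big[e^{-iNx}h_k\big] = e^{i(tN^2-Nx)}\,\big(\U_1(t)h_k\big)(x-2Nt,y).
\]
For each $t$, $\|\U(t)T_k\zeta_k(0)-T_k\zeta_k(t)\|_{L^2}\to0$ as $N\to\infty$.
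\end{lemma}

\begin{proof}
By symmetry it is enough to treat $k=0$. Choose $\delta>0$ with $h_0$ supported in $\{y>2\delta\}$. The image of $\Omega_0$ in the plane is $\{y>-|x|\tan\varepsilon\}$, and
\[
\Gamma = \{y\geqslant\delta-|x|\tan\varepsilon\}
\]
lies at a positive distance from its complement. Let $\chi$ be a smooth cutoff with bounded derivatives, equal to $1$ near $\Gamma$ and supported at a positive distance from that complement.

We claim that $\zeta_0(t)$ is $\mathrm{O}(N^{-\infty})$ in $H^1(\R^2\setminus\Gamma)$, uniformly for bounded $t$. For $|t|\leqslant N^{-1/2}$, this holds because $\U_1(t)h_0$ vanishes to infinite order at $t=0$ in $H^1(\{y<\delta\})$. For $|t|\geqslant N^{-1/2}$, the distance from $(2Nt,0)$ to $\R^2\setminus\Gamma$ is at least a constant times $N^{1/2}$, while $\U_1(t)h_0$ stays bounded in the Schwartz space. This proves the claim.

The function $T_0(\chi\zeta_0)$ is in $H^2$ and vanishes near the tip, so it belongs to the domain of $\Delta$. It solves the equation on the cone up to the error $T_0[\Delta,\chi]\zeta_0$, which is $\mathrm{O}(N^{-\infty})$ in $L^2$. The same bound holds for $(1-\chi)\zeta_0$. Duhamel's formula gives the result.
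\end{proof}

\begin{remark}\label{rmk:far}
Use $k=0$ alone, pull back to the plane, and undo the Galilean boost. The resulting functions converge to $\U_1(t)h_0$ in $L^2$ for each $t$. By Fatou's lemma, translation invariance and density, $\mathsf{S}_q(\rho)\geqslant\mathsf{S}_q(1)$. $\diamond$
\end{remark}

\begin{proposition}\label{prop:edge}
Let $h_0\in L^2(\{y>0\})$ and $h_{\pm1}\in L^2(\{y<0\})$. Define
\[
\tilde u(t) = \begin{cases}\U_1(t)(h_0+h_{1}), & t<0,\\ \U_1(t)(h_0+h_{-1}), & t>0.\end{cases}
\]
Then $\|\tilde u\|_{L^4}^2\leqslant\Cr^{1/2}\sum_k\|h_k\|_{L^2}^2$.
\end{proposition}

\begin{proof}
By density and the planar Strichartz estimate, we may take the $h_k$ as in Lemma \ref{lem:transplant}. Let $f^N = \sum_kT_k\zeta_k(0)$, and let $\Sigma_\vartheta$ denote the sector $|\theta-\vartheta|<\varepsilon$ of the cone.

Fix $t>0$. In the plane, the mass of $\zeta_k(t)$ outside the sector $|\theta|<\varepsilon$ tends to zero. The maps $T_0$ and $T_{-1}$ carry this sector to $\Sigma_0$, while $T_1$ carries it to $\Sigma_{2\pi}$. These two sectors are disjoint by the choice of $\varepsilon$. Up to $\mathrm{o}(1)$ in $L^2$, the function $\U(t)f^N$ is therefore a copy of $\zeta_0+\zeta_{-1}$ on $\Sigma_0$, a copy of $\zeta_1$ on $\Sigma_{2\pi}$, and zero elsewhere. By unitarity,
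\[
\|f^N\|_{L^2}^2\to\|h_0+h_{-1}\|_{L^2}^2+\|h_1\|_{L^2}^2 = \sum_k\|h_k\|_{L^2}^2.
\]

Restrict $\U(t)f^N$ to $\Sigma_0$, transfer it to the plane, and undo the boost. The resulting functions converge to $\tilde u(t)$ in $L^2$, so
\[
\liminf_{N\to\infty}\|\U(t)f^N\|_{L^4(\cone)}\geqslant\|\tilde u(t)\|_{L^4(\R^2)}.
\]
The same holds for $t<0$, when $\zeta_0+\zeta_1$ appears on $\Sigma_\pi$ and $\zeta_{-1}$ on the disjoint sector $\Sigma_{-\pi}$. Fatou's lemma in $t$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:gap}
There is an absolute constant $c_0>0$ such that $\Cr\geqslant\frac14(1+c_0)$ for every $\rho\neq1$. In particular, \eqref{eq:guess} is strict whenever $\rho>(1+c_0)^{-1}$ and $\rho\neq1$.
\end{theorem}

\begin{proof}
For $\rho\leqslant\frac12$, radial Gaussians give $\Cr\geqslant\frac12$. Let $\rho>\frac12$ and $\rho\neq1$. In the plane, put
\begin{gather*}
s = x^2+(y-3)^2, \qquad g = e^{-s/2}, \qquad F(t) = |\U_1(t)g|^2\,\U_1(t)g,\\
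v_\pm = \int_{\pm t>0}\U_1(-t)F(t)\,dt.
\end{gather*}
We have $\|g\|_{L^2}^2 = \pi$ and $\|\U_1(t)g\|_{L^4}^4 = \pi^2/4$, so $\|F\|_{L^{4/3}}^2 = \pi^3/8$.

The formula $\U_1(t)e^{-s/2\sigma} = \frac\sigma{\sigma-2it}\,e^{-s/2(\sigma-2it)}$ gives
\[
\U_1(-t)F(t) = \frac{g\,e^{-s\xi}}{(1-2it)(1+6it)}, \qquad \xi = \frac{1-2it}{1+6it}.
\]
As $t$ runs over $(0,\infty)$, the point $\xi$ travels from $1$ to $-\frac13$ through the lower half-plane. Hence
\[
v_+ = \frac{ig}8\int_1^{-\frac13}e^{-s\xi}\,\frac{d\xi}\xi = \frac g8\big(\pi+iW(s)\big), \qquad W(s) = -\operatorname{p.v.}\!\int_{-\frac13}^1e^{-s\xi}\,\frac{d\xi}\xi,
\]
and $v_- = \overline{v_+}$. Here $W(0) = -\log3$ and $W'(s) = \int_{-1/3}^1e^{-s\xi}d\xi\geqslant\frac23$. On $\{y<0\}$ we have $s\geqslant9$, so $W\geqslant6-\log3>\pi$ there.

We apply Proposition \ref{prop:edge} with
\[
h_0 = \mathbf 1_{y>0}\,(v_++v_-), \qquad h_{-1} = \mathbf 1_{y<0}\,v_+, \qquad h_1 = \mathbf 1_{y<0}\,v_-.
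\]
Their total mass is
\begin{align*}
\mathcal M &= \|v_++v_-\|_{L^2}^2-2\Re\int_{y<0}v_+\overline{v_-}\,dx\,dy\\
&= \frac{\pi^3}{16}+\frac1{32}\int_{y<0}(W^2-\pi^2)\,g^2\,dx\,dy>\frac{\pi^3}{16}.
\end{align*}
On the other hand,
\[
\iint\tilde u\,\overline F = \langle h_0+h_{-1},v_+\rangle+\langle h_0+h_1,v_-\rangle = \mathcal M.
\]
H\"older's inequality now gives $\mathcal M^2\leqslant\frac{\pi^3}8\,\Cr^{1/2}\mathcal M$. Thus $\Cr^{1/2}\geqslant8\mathcal M/\pi^3>\frac12$, and $\mathcal M$ does not depend on $\rho$.
\end{proof}

\end{document}
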